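\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\AT}{AT}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{{\large\bf The Alon-Tarsi number of a graph on a surface minus a matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every projective-planar graph $G$ has a matching $M$ with
$\AT(G-M)\le 4$. In particular, projective-planar graphs are $1$-defective
$4$-paintable. For a graph of any Euler genus $g$, we prove that deleting a
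matching and at most $3g$ further edges brings the Alon-Tarsi number down to at
most $4$. The constant $3$ is best possible. Both results extend the theorem of
Grytczuk and Zhu [The Alon-Tarsi number of a planar graph minus a matching,
{\em J. Combin. Theory Ser. B} 145 (2020), 511--520], which is the case $g=0$.
\end{abstract}

\section{Introduction}

This paper asks how many edges must be deleted from a graph on a surface before
the polynomial method can colour it from lists of size four. All graphs are
finite and simple. The sphere with $h$ handles has \emph{Euler genus} $2h$, and
the sphere with $h$ crosscaps has Euler genus $h$. The Euler genus of a graph is
the least Euler genus of a surface in which it embeds.

A graph is \emph{$d$-defective $k$-choosable} if, whenever each vertex is given a
list of $k$ colours, one can choose colours from the lists so that every vertex
shares its colour with at most $d$ neighbours. The on-line version of this
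property, in which the lists are revealed one colour at a time, is called
\emph{$d$-defective $k$-paintability}. For $d=0$ we speak of $k$-choosability and
$k$-paintability.

Order the vertices of $G$, and let
$$P_G=\prod_{uv\in E(G),\,u<v}(x_v-x_u).$$
For $\eta:V(G)\to\mathbb Z$, let $c_{G,\eta}$ be the coefficient of
$\mathtt x^\eta=\prod_v x_v^{\eta(v)}$ in $P_G$; it is zero if $\eta$ has a
negative value. We call $\mathtt x^\eta$ a \emph{non-vanishing monomial} of $G$
if $c_{G,\eta}\ne0$. The \emph{Alon-Tarsi number} $\AT(G)$ is the least $k$ for
which $G$ has a non-vanishing monomial with all exponents below $k$. It does not
increase on passing to a subgraph. If $\AT(G)\le k$, then $G$ is $k$-choosable
\cite{AT} and $k$-paintable \cite{Schauz}. Hence, if $\AT(G-M)\le k$ for a
matching $M$, then $G$ is $1$-defective $k$-paintable.

Planar graphs are $5$-choosable \cite{Thomassen}, and they even have Alon-Tarsi
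number at most $5$ \cite{Zhu}, but they need not be $4$-choosable \cite{Voigt}.
Cushing and Kierstead \cite{CK} showed that they are $1$-defective
$4$-choosable. Grytczuk and Zhu \cite{GZ} strengthened this by finding, in each
planar graph $G$, a matching $M$ with $\AT(G-M)\le4$. Their theorem has since
received a shorter proof \cite{GuZ}. It has also been extended to
$K_5$-minor-free graphs \cite{AKO} and $K_{3,3}$-minor-free graphs \cite{XZ}.
Neither class contains all graphs on any surface other than the sphere.

\begin{question}\label{q1}
On which surfaces does every graph $G$ have a matching $M$ with $\AT(G-M)\le4$?
\end{question}

The known results for other surfaces use more colours or a larger defect.
Dujmovi\'c and Outioua \cite{DO} proved that graphs of Euler genus $g$ are
$1$-defective $\lceil2+\sqrt{3g+3}\,\rceil$-choosable, which gives five colours
for the projective plane. Han and Zhu \cite{HZ} proved that locally planar graphs
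are $2$-defective $4$-paintable. Cowen, Goddard and Jesurum \cite{CGJ} asked
whether toroidal graphs are $1$-defective $4$-colourable.

A planar theorem can also be carried over to a surface by allowing a few
exceptions. For instance, Kawarabayashi and Thomassen \cite{KT} extended the
$5$-list-colour theorem to Euler genus $g$ at the cost of deleting $1000g$
vertices. This suggests a quantitative form of Question~\ref{q1}.

\begin{question}\label{q2}
How many edges, besides a matching, must be deleted from a graph of Euler genus
$g$ to make its Alon-Tarsi number at most $4$?
\end{question}

We show that $3g$ edges always suffice, and that $3g-O(\sqrt g)$ may be needed.
We also show that no such edges are needed in the projective plane. This answers
Question~\ref{q2} asymptotically. Together with a simple count of edges, it
answers Question~\ref{q1} for all but three surfaces. We do not settle the
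torus, the Klein bottle or the sphere with three crosscaps.

\section{The main result}

\begin{theorem}\label{main}
Let $G$ be a graph of Euler genus $g$.
\begin{enumerate}
\item[(a)] There are a matching $M$ and a set $F$ of at most $3g$ edges of $G$
such that $\AT(G-M-F)\le4$.
\item[(b)] If $g\le1$, then there is a matching $M$ of $G$ such that
$\AT(G-M)\le4$.
\end{enumerate}
\end{theorem}

A \emph{triangulation} of a surface is an embedded graph with at least four
vertices whose faces are all triangles. In a triangulation, each vertex has
degree at least $3$, and the two faces on an edge have different third vertices.
By adding vertices and edges, any embedded graph can be extended to a
triangulation of the same surface. So it is enough to treat triangulations.

We write $1_K$ for the indicator function of a set $K$, and $1_v$ for
$1_{\{v\}}$. For a matching $M$, we put $d_M(v)=1$ if $M$ covers $v$, and
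$d_M(v)=0$ otherwise. The next definition generalizes the nice monomials of
\cite{GZ}.

\begin{definition}
A \emph{configuration} $\C$ consists of
\begin{itemize}
\item a graph $G$ with an integer \emph{weight} $f(v)$ on each vertex;
\item a partition of the vertices into \emph{free}, \emph{charged} and
\emph{reserved} ones;
\item a matching of \emph{special} edges, each joining a reserved vertex (its
\emph{tail}) to a free vertex (its \emph{head}).
\end{itemize}
The other edges are \emph{ordinary}. We call $\C$ \emph{nice} if there are a
matching $M$ of $G$ and a non-vanishing monomial $\mathtt x^\eta$ of $G-M$ such
that
\begin{enumerate}
\item every edge of $M$ with a reserved end is special;
\item $\eta(v)\le f(v)$ for every vertex $v$;
\item $\eta(v)\le f(v)-d_M(v)$ for every charged vertex $v$.
\end{enumerate}
The pair $(M,\eta)$ is then a \emph{witness} for $\C$.
\end{definition}

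A nice configuration stays nice if a weight is raised or a charged vertex is
made free. We use this without comment.

For $X\subseteq V(G)$, let $\C[X]$ be the restriction of $\C$ to $G[X]$. Let
$\C/X$ be obtained from the restriction to $G-X$ as follows. For each edge $st$
with $s\in X$ and $t\notin X$, make $t$ charged if $st$ is special with tail $s$,
and lower the weight of $t$ by $1$ otherwise. For disjoint $X$ and $X'$ we have
$(\C/X)/X'=\C/(X\cup X')$. Informally, $\C/X$ is what remains once $X$ has been
coloured.

\begin{lemma}\label{split}
If $\C[X]$ and $\C/X$ are nice, then $\C$ is nice.
\end{lemma}

\begin{proof}
Let $(M_1,\eta_1)$ and $(M_2,\eta_2)$ be their witnesses. Let $N$ consist of the
special edges whose tail is in $X$ and whose head is neither in $X$ nor covered
by $M_2$. Such a tail is reserved and has no special edge in $G[X]$, so $M_1$
does not cover it. Thus $M=M_1\cup M_2\cup N$ is a matching.

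Let $\eta=\eta_1$ on $X$. For $t\notin X$, let $\eta(t)$ be $\eta_2(t)$ plus the
number of edges of $G-M$ from $t$ to $X$. The total degree of $\mathtt x^\eta$ on
$X$ is the number of edges of $G[X]-M_1$. So, to obtain $\mathtt x^\eta$, every
factor $x_t-x_s$ with $s\in X$ and $t\notin X$ must contribute $x_t$. Hence
$$c_{G-M,\eta}=\pm\, c_{G[X]-M_1,\eta_1}\,c_{G-X-M_2,\eta_2}\ne0.$$
The bounds on $\eta$ are clear, except at the head $t$ of a special edge with
tail in $X$. That edge remains in $G-M$ only if $M_2$ covers $t$. In that case
$\eta_2(t)$ has a unit to spare, because $t$ is charged in $\C/X$.
\end{proof}

The next lemma isolates the key step of Grytczuk and Zhu \cite{GZ}. We allow
reserved neighbours as well, and treat them as in \cite{Zhu}.

\begin{lemma}\label{step}
Let $v$ be a vertex of $\C$ that is not reserved, lies on no special edge, and has
$f(v)\ge1$. Let $w$ be a neighbour of $v$, and let $K$ be the set of its other
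neighbours. Assume that no vertex of $K$ is charged or is the head of a special
edge. Form $\C'$ by deleting $v$, lowering the weight of each reserved vertex of
$K$ by $2$, and making each free vertex of $K$ charged while lowering its weight
by $1$. If $\C'$ is nice, then $\C$ is nice.
\end{lemma}

\begin{proof}
Let $(M,\eta)$ be a witness for $\C'$, and put $G'=G-v-M$. Then
$$P_{G-M}=\pm\,(x_w-x_v)\prod_{u\in K}(x_u-x_v)\cdot P_{G'}.$$
For $u\in K$, let $\tau_u=\eta+1_u-1_w$. Extracting the terms linear in $x_v$
gives
$$c_{G-M,\,\eta+1_K+1_v}=\pm\Big(c_{G',\eta}+\sum_{u\in K}c_{G',\tau_u}\Big).$$
If every $c_{G',\tau_u}$ is zero, then $(M,\eta+1_K+1_v)$ is a witness for $\C$.

Otherwise choose $u\in K$ with $c_{G',\tau_u}\ne0$. If $u$ is reserved or covered
by $M$, then $\eta(u)\le f(u)-2$. Setting $x_v=0$ gives
$c_{G-M,\,\eta+1_K+1_u}=\pm c_{G',\tau_u}$, so $(M,\eta+1_K+1_u)$ is a witness.
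If $u$ is free and not covered by $M$, let $M'=M\cup\{uv\}$. Setting $x_v=0$
gives $c_{G-M',\,\eta+1_K}=\pm c_{G',\tau_u}$, so $(M',\eta+1_K)$ is a witness.
\end{proof}

If the vertices of a graph $H$ are divided into interior and boundary vertices,
the \emph{standard configuration} $\St(H)$ is defined as follows. Interior
vertices are free and have weight $3$, boundary vertices are charged and have
weight $2$, and no edge is special.

\begin{definition}
A \emph{patch} in a triangulation is a non-empty set $\T$ of faces that is
connected in the dual graph. The vertices and edges of $\T$ are those of its
faces. A vertex of $\T$ is \emph{interior} if all faces containing it belong to
$\T$. Otherwise it is a \emph{boundary} vertex.
\end{definition}

A patch may have any genus, and its boundary may pass through a vertex many
times. The following theorem shows that Thomassen's induction \cite{Thomassen}
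can still be run on it, keeping as many edges as the weights allow. A related
traversal was used in \cite{CFL} to construct Schnyder woods in higher genus.

\begin{theorem}\label{patch}
Let $\T$ be a patch, and let $Z$ be a set of boundary vertices containing both
ends of some edge $v_1v_2$ of $\T$. Assume that $\T$ has $i$ interior vertices
and $b$ boundary vertices outside $Z$. Then the graph of $\T$ has a spanning
subgraph $H$ with exactly $3i+2b$ edges, none of them inside $Z$, such that
$\St(H)/Z$ is nice.
\end{theorem}

\begin{proof}
We use induction on $|\T|$. If $\T$ is a single face, let $H$ consist of its edges
that are not inside $Z$. Then $\St(H)/Z$ is empty or is a single vertex of weight
$0$, and we are done. Assume $|\T|\ge2$.

Consider the equivalence relation on $\T$ generated by sharing an interior vertex,
and call its classes \emph{blocks}. The faces around a vertex are connected in
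the dual graph, so each block is a patch.

\case{Case 1 (There are at least two blocks.)}
Join two blocks if they share an edge. The resulting graph is connected. Take a
spanning tree, rooted at a block containing $v_1v_2$, and let $\T_2$ be a leaf
other than the root. Then $\T_1=\T\setminus\T_2$ is a patch that contains
$v_1v_2$ and shares an edge with $\T_2$. Let $V_j$ be the vertex set of $\T_j$.
Every interior vertex of $\T$ lies in just one of the two patches and is interior
there. Boundary vertices remain boundary vertices.

Apply the induction hypothesis to $\T_1$ with $Z_1=Z\cap V_1$, and to $\T_2$ with
$Z_2=(Z\cup V_1)\cap V_2$. This gives $H_1$ and $H_2$; let $H=H_1\cup H_2$. Every
edge of $H_2$ has an end outside $Z\cup V_1$, so $H$ has $3i+2b$ edges. Put
$\C=\St(H)/Z$ and $X=V_1\setminus Z$. Then $\C[X]=\St(H_1)/Z_1$ and
$\C/X=\St(H_2)/Z_2$. By Lemma~\ref{split}, $\C$ is nice.

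\case{Case 2 (There is one block.)}
Let $I$ be the set of interior vertices. Every face of $\T$ meets $I$, and $I$
induces a connected graph. For a boundary vertex $v\notin\{v_1,v_2\}$, let $\T'$
consist of the faces of $\T$ that avoid $v$. Let $K$ be the set of neighbours of
$v$ in $I$.

We claim that $\T'$ is a patch containing the edge $v_1v_2$ and all vertices of
$\T$ except $v$. For $u\in I$, the faces at $u$ that avoid $v$ form a non-empty
connected set. For each edge $ut$ with $u\in I$ and $t\ne v$, at least one of the
two faces on $ut$ avoids $v$. As $I$ is connected, these facts show that $\T'$ is
connected and loses no vertex other than $v$. A face of $\T$ on $v_1v_2$ has its
third vertex in $I$, so it belongs to $\T'$. This proves the claim. The interior
of $\T'$ is $I\setminus K$.

\case{Subcase 2(i) ($Z\ne\{v_1,v_2\}$.)}
Choose $v\in Z\setminus\{v_1,v_2\}$, and let $H'$ be given by induction for $\T'$
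and $Z\setminus\{v\}$. It has $3i+2b-|K|$ edges. Obtain $H$ by adding $v$ and its
edges to $K$. Then $\St(H)/Z$ differs from $\St(H')/(Z\setminus\{v\})$ only in
that the vertices of $K$ are free. So it is nice.

\case{Subcase 2(ii) ($Z=\{v_1,v_2\}$.)}
Each boundary vertex is on at least two edges that lie in exactly one face of
$\T$, and the ends of such edges are boundary vertices. So $\T$ has edges $v_1v$
and $vw$ such that $v\ne v_2$ and $w\ne v_1$ are boundary vertices. Let $H'$ be
given by induction for $\T'$ and $Z$. It has $3i+2b-|K|-2$ edges. Obtain $H$ by
adding $v$ and its edges to $K\cup\{v_1,w\}$.

If $w=v_2$, then $v$ has weight $0$ in $\St(H)/Z$, and we apply
Lemma~\ref{split} with $X=\{v\}$. Otherwise $v$ has weight $1$, and we apply
Lemma~\ref{step}. In both cases the niceness of $\St(H')/Z$ gives that of
$\St(H)/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
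Let $T$ be a triangulation with $n$ vertices of a surface of Euler genus $g$. It
has $3n-6+3g$ edges. Let $Z$ be the vertex set of one face. The other faces form
a patch whose set of boundary vertices is $Z$. Theorem~\ref{patch} gives a
subgraph $H$ with $3(n-3)$ edges. Add the three edges inside $Z$ to obtain $H^+$.

Make all vertices of $H^+$ free, with weight $3$. By Lemma~\ref{split} with
$X=Z$, this configuration is nice. So $\AT(H^+-M)\le4$ for some matching $M$. The
set $F=E(T)\setminus E(H^+)$ has exactly $3g$ edges.
\end{proof}

For the projective plane we cut along a shortest non-contractible cycle, as
B\"ohme, Mohar and Stiebitz \cite{BMS} did for $5$-choosability. The vertices of
the cycle will be kept unmatched while one side of it is processed. They can then
be matched, by special edges, to vertices on the other side.

In a plane graph, the boundary vertices are those on the outer face. We use the
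following result of Grytczuk and Zhu.

\begin{theorem}[{\cite[Theorem 7 of the arXiv version]{GZ}}]\label{disc}
If $st$ is a boundary edge of a plane graph $H$, then $\St(H)/\{s,t\}$ is nice.
\end{theorem}

The statement in \cite{GZ} gives a matching $M$ avoiding $s$ and $t$, and a
non-vanishing monomial of $H-st-M$. Its exponents are $0$ at $s$ and $t$, at most
$2-d_M(v)$ at each other boundary vertex $v$, and at most $3$ elsewhere. Setting
$x_s=x_t=0$ gives the form above.

\begin{corollary}\label{pocket}
Let $\C$ be a configuration on an embedded graph $G$. Let $Y$ be the set of
vertices inside a disc bounded by a cycle $Q$, all of them free and of weight $3$.
Assume that either
\begin{enumerate}
\item[(i)] $Q=q_1st$ and no special edge meets $Y$; or
\item[(ii)] $Q=q_1q_2st$, exactly one vertex $u\in Y$ is adjacent to both $q_1$
and $q_2$, and $q_1u$ is the only special edge meeting $Y$.
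\end{enumerate}
Then $\C/(V(G)\setminus Y)$ is nice.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{disc} to the plane graph on $Y\cup\{s,t\}$. The vertices of
$Y$ with a neighbour in $V(Q)\setminus\{s,t\}$ lie on its outer face, and each has
exactly one ordinary edge to that set.
\end{proof}

The next lemma gives one edge the strength $3$, in the sense of Kozik and
Podkanowicz \cite{KP}; see also \cite{ZZZ}.

\begin{lemma}\label{save}
Let $ay$ and $zy$ be distinct edges of $G$, and let $M$ be a matching containing
neither. Assume that $G'=G-zy-M$ has a non-vanishing monomial $\mathtt x^\eta$
with $\eta\le3$ and $\eta(a)=\eta(z)=0$. Then $\AT(G-M)\le4$.
\end{lemma}

\begin{proof}
Let $\mu=\eta+3\cdot1_z$, so that $\mu\le3$. The coefficient of $\mathtt x^\mu$ in
$(x_z^3-x_y^3)P_{G'}$ is $c_{G',\eta}-c_{G',\,\mu-3\cdot1_y}$. The second term is
zero, since $x_a-x_y$ divides $P_{G'}$ while $\mu-3\cdot1_y$ is positive at
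neither $a$ nor $y$. So $\mathtt x^\mu$ occurs in a multiple of $P_{G-M}$. Hence
it is divisible by a non-vanishing monomial of $G-M$.
\end{proof}

A \emph{near-triangulation} is a $2$-connected plane graph whose bounded faces are
triangles. A \emph{chord} is an edge that joins two boundary vertices and is not
on the boundary. In the next lemma, the path $u_0\ldots u_r$ will be one side of
the cut, and the late edges will come from the other side.

\begin{lemma}\label{run}
Let $H$ be a near-triangulation, and let $v,u_0,z,y$ be consecutive on its
boundary (possibly $v=y$). Let $u_0u_1\ldots u_r$, with $r\ge0$, be an induced
path in $H-z$ such that $u_{i-1}u_iz$ is a bounded face for $1\le i\le r$. Let
$\C$ be obtained from $\St(H)$ by the following changes.
\begin{enumerate}
\item[(1)] For $1\le i<r$, delete the edge $u_iz$ and make $u_i$ reserved. Give
it weight $3$ if it is interior, and weight $1$ otherwise.
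\item[(2)] Add any set of \emph{late} edges. Each joins one of $u_1,\ldots,u_r$
to a boundary vertex $t$ that is neither equal nor adjacent in $H$ to any of
$u_0,\ldots,u_{r-1}$. An ordinary late edge raises the weight of $t$ by $1$. A
special late edge has head $t$, and makes $t$ free.
\item[(3)] Optionally, add the ordinary edge $vy$ and make $y$ free with weight
$3$. This is allowed only if $r\ge1$, the vertices $v$ and $y$ are distinct and
not on the path, $v$ is adjacent in $H$ to neither $y$ nor $z$, and $y$ is on no
late edge.
\end{enumerate}
Then $\C^*=\C/\{u_0,z\}$ is nice.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. For $r=0$ this is Theorem~\ref{disc}, so let
$r\ge1$.

\case{Case 1 ($v=u_1$.)}
Here (3) is not used, and $u_0$ has degree $2$. The weight of $u_1$ in $\C^*$ is
$0$, whether $r=1$ or $r>1$. If $H$ is a triangle, we are done. Otherwise
$\C^*/\{u_1\}$ is the configuration given by the lemma for $H-u_0$, the path
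$u_1\ldots u_r$, and the late edges not incident with $u_1$. Indeed, passing to
$\C^*/\{u_1\}$ undoes the changes that (2) made for the late edges at $u_1$.
Apply induction and Lemma~\ref{split}.

\medskip
From now on $v\ne u_1$. Since $v$ is adjacent to $u_0$, it is not on the induced
path and is on no late edge.

\case{Case 2 ($v\ne u_1$, and there is a chord $vs$.)}
The chord divides $H$ into near-triangulations $H_1$ and $H_2$, with $u_0z$ in
$H_1$. Every $u_i$ lies in $H_1$. If $s\ne z$, this is because $u_i$ is adjacent
to $z$. If $s=z$, it is because the path starts in $H_1$ and avoids $v$ and $z$.
If (3) is used, then $s\notin\{y,z\}$, so $y$ lies in $H_1$ and (3) is allowed
there too.

Let $X=V(H_1)\setminus\{u_0,z\}$. Then $\C^*[X]$ is nice by induction. Every late
edge has its end $u_i$ in $X$, so $\C^*/X=\St(H_2)/\{v,s\}$. This is nice by
Theorem~\ref{disc}. Apply Lemma~\ref{split}.

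\case{Case 3 ($v\ne u_1$, and $v$ is on no chord.)}
Let $w\ne u_0$ be the other boundary neighbour of $v$. The graph $H-v$ is a
near-triangulation, and the interior neighbours of $v$ are now on its boundary.
Let $\C'$ be the configuration given by the lemma for $H-v$, with the same path
and late edges, and without (3). It is nice by induction.

If $w=z$, then (3) is not used and $v$ has weight $0$ in $\C^*$. Apply
Lemma~\ref{split} with $X=\{v\}$. Otherwise $v$ has weight $1$, and we apply
Lemma~\ref{step}. The set $K$ consists of the interior neighbours of $v$,
together with $y$ if (3) is used. None of these is charged or is a head, and the
lemma turns $\C^*$ into $\C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By (a) we may assume $g=1$. Let $T$ be a triangulation of the projective plane
that is a counterexample with as few vertices as possible. Every contractible
triangle of $T$ bounds a face. Otherwise we could delete the vertices inside it,
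use minimality, and restore them by Corollary~\ref{pocket}(i) and
Lemma~\ref{split}.

Let $C=p_0p_1\ldots p_{m-1}$ be a shortest non-contractible cycle. Cutting along
$C$ gives a near-triangulation $D$ with boundary $c_0c_1\ldots c_{2m-1}$. Here
$c_i$ and $c_{i+m}$ are the two copies of $p_i$, and the indices of the $c_i$ are
taken modulo $2m$. For $0\le j\le m$, a path in $D$ from $c_i$ to $c_{i+j}$,
followed by $c_{i+j}\ldots c_{i+m}$, gives a non-contractible closed walk in $T$.
This walk has length at least $m$. Therefore
\begin{equation}\label{dist}
\mathrm{dist}_D(c_i,c_{i+j})=j\qquad(0\le j\le m).
\end{equation}
In particular, $D$ has no chord. As contractible triangles bound faces, the ends
of a boundary edge have exactly one common neighbour in $D$. We call it the
\emph{apex} of the edge.

A \emph{bypass} at $c_i$ is an interior vertex of $D$ adjacent to $c_{i-1}$ and
$c_{i+1}$. It is \emph{short} if it is also adjacent to $c_i$. Two consecutive
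vertices $c_i$ and $c_{i+1}$ cannot both have bypasses. By planarity the two
bypasses would coincide, giving $\mathrm{dist}_D(c_{i-1},c_{i+2})\le2$.

\case{Special edges along a boundary path.}
Let $L$ be a boundary path of $D$ with at most $m$ vertices, no inner vertex of
which has a short bypass. Let $q$ be a vertex of $L$. We choose special edges
whose tails are the vertices of $L$ other than $q$.

For each inner vertex $c_i$ of $L$ that has a bypass, let $b_i$ be the bypass for
which the cycle $c_{i-1}c_ic_{i+1}b_i$ encloses the largest disc. Let $Y_i$ be
the set of vertices inside this cycle. It contains all other bypasses at $c_i$,
and the apexes of $c_{i-1}c_i$ and $c_ic_{i+1}$. These discs have disjoint
interiors. Let $Y$ be the union of the sets $Y_i$.

By \eqref{dist}, the neighbours on $L$ of an interior vertex lie among three
consecutive vertices. So an interior vertex outside $Y$ has at most two
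neighbours on $L$. If it has two, it is either some $b_i$ or the apex of an edge
of $L$.

Assign to each edge of $L$ its end farther from $q$. Call the edge from this end
to the apex special, with the following exception. For each $Y_i$, at least one
of the two edges $c_{i-1}c_i$ and $c_ic_{i+1}$ is assigned an end other than
$c_i$. For one such end, we take its edge to $b_i$ as the special edge instead.
The special edges form a matching in $T$, and they have these properties.
\begin{enumerate}
\item[(P1)] Each interior vertex outside $Y$ with a neighbour on $L$ has exactly
one ordinary edge to $L$, and at most one special edge.
\item[(P2)] Each $Y_i$ meets exactly one special edge, placed as in
Corollary~\ref{pocket}(ii).
\end{enumerate}
Now delete $Y$ and insert the edges $c_ib_i$. We obtain a near-triangulation
without chords, in which the edges from any interior vertex to $L$ are
consecutive among the edges leaving $L$. Hence $D-Y-V(L)$ is a
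near-triangulation. Its boundary consists of the remaining vertices $c_j$ and the
vertices described in (P1).

\case{Case 1 (For some choice of $C$ and its labelling, $c_0$ has no bypass and
none of $c_{m+2},\ldots,c_{2m-1}$ has a short bypass.)}
Choose special edges along $L=c_{m+1}\ldots c_{2m}$, with $q=c_{2m-1}$. Let $\C$
be the configuration on $T$ with these special edges and all weights $3$, in
which $p_0,\ldots,p_{m-2}$ are reserved and all other vertices are free. We show
that $\C$ is nice. By (P2), Corollary~\ref{pocket} and Lemma~\ref{split}, it is
enough to show that
$$\C^*=\C[V(T)\setminus Y]/\{p_0,p_1\}$$
is nice.

Obtain $H$ from $D-Y-V(L)$ by adding the edges $c_ic_m$, for $1\le i\le m-2$, in
the outer face so that each $c_ic_{i+1}c_m$ becomes a bounded face. Put $z=c_m$,
$r=m-2$, and $u_i=c_{i+1}$ for $0\le i\le r$. As late edges, take the edges
joining $c_{m+2},\ldots,c_{2m-1}$ to interior vertices of $D$ outside $Y$.

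These late edges are allowed in Lemma~\ref{run}. Indeed, by \eqref{dist}, a common
neighbour of $c_k$ and $c_j$, with $m+2\le k\le2m-1$ and $1\le j\le m-2$, is
possible only for $k=2m-1$ and $j=1$. It would then be a bypass at $c_0$.

The added edges $u_iz$ with $i\ge1$ are exactly those removed in (1). By (P1),
$\C^*$ is the configuration of Lemma~\ref{run}, without (3), except that some
charged vertices may have become free. So $\C^*$ is nice, a contradiction.

\medskip
If some $D$ has no short bypass, then Case 1 applies, because some $c_i$ has no
bypass at all. So we may assume that Case 1 does not apply, and that $c_0$ has a
short bypass $b$.

\case{Case 2 ($m\ge4$.)}
We first change $C$ so that no inner vertex of $L=c_{m+1}\ldots c_{2m-1}$ has a
bypass. Consider the paths of length $m-2$ in $D$ from $c_{m+1}$ to $c_{2m-1}$.
By \eqref{dist}, they avoid $b$ and $c_0,\ldots,c_m$. Choose such a path $L'$ so
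that the disc $D_0$ between $L'$ and $c_{2m-1}c_0\ldots c_{m+1}$ has the fewest
faces. In $T$, the path $L'$ and the vertex $p_0$ form a non-contractible cycle
$C'$ of length $m$.

Cut along $C'$, and let $L$ be the copy of $L'$ facing $D_0$. The vertex $b$ is
still a short bypass at $c_0$. Each vertex of $T$ outside $C'$ has at most one
copy in $D_0$. So a bypass at an inner vertex of the new path $L$ would give a
path of length $m-2$ bounding a smaller disc than $D_0$. Hence there is none, and
we replace $C$ by $C'$.

Choose special edges along $L$ with $q=c_{2m-2}$; here $Y=\emptyset$. Let $\C$ be
the configuration on $T-p_0p_{m-1}$ with these special edges, in which
$p_1,\ldots,p_{m-3}$ and $p_{m-1}$ are reserved and all other vertices are free.
Give weight $0$ to $p_1$ and $p_{m-1}$, and weight $3$ to all other vertices. As
$D$ has no chord, $p_1$ and $p_{m-1}$ are not adjacent. So
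$\C[\{p_1,p_{m-1}\}]$ is nice.

The neighbours of $c_0$ in $D$ are $c_{2m-1}$, $b$ and $c_1$. By \eqref{dist},
the only boundary neighbours of $b$ are $c_{2m-1}$, $c_0$ and $c_1$. Obtain $H$
from the near-triangulation $D-V(L)-c_0$ by adding the edges $c_ic_{m-1}$, for
$1\le i\le m-3$, so that each $c_ic_{i+1}c_{m-1}$ becomes a bounded face. Apply
Lemma~\ref{run} with
$$r=m-3,\qquad u_i=c_{i+1},\qquad z=c_{m-1},\qquad v=b,\qquad y=c_m.$$
As late edges, take the edges joining $c_{m+2},\ldots,c_{2m-2}$ to interior
vertices of $D$. They are allowed, since these vertices are at distance at least
$3$ in $D$ from $c_1,\ldots,c_{m-3}$. Change (3) is allowed too, and we use it to
represent the edge $bp_0$.

We compare the resulting nice configuration with $\C/\{p_1,p_{m-1}\}$. In both,
$p_0$ is free and has weight $2$: it loses one unit to $p_{m-1}$ in the first,
and one unit to $p_1$ in the second. In both, $b$ has weight $1$. At the other
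vertices they agree by (P1), except that some charged vertices may have become
free. So $\C/\{p_1,p_{m-1}\}$ is nice, and by Lemma~\ref{split} so is $\C$.

Let $(M,\eta)$ be a witness. Then $\eta(p_1)=\eta(p_{m-1})=0$. Also
$p_1p_0\notin M$, since this edge is ordinary and $p_1$ is reserved.
Lemma~\ref{save}, with $a=p_1$, $y=p_0$ and $z=p_{m-1}$, gives $\AT(T-M)\le4$, a
contradiction.

\case{Case 3 ($m=3$.)}
As Case 1 does not apply, the following holds for every non-contractible
triangle: if $c_i$ has no bypass, then $c_{i-1}$ and $c_{i+1}$ have short
bypasses. So a short bypass at $c_i$ forces short bypasses at $c_{i-2}$ and
$c_{i+2}$.

Let $b_0,b_2,b_4$ be the short bypasses at $c_0,c_2,c_4$. They are distinct,
because no vertex is adjacent to both $c_i$ and $c_{i+3}$. Now cut $T$ along the
triangle $b_0p_1p_2$ instead. This moves the two faces at $c_0$ to $c_3$. The new
boundary is $b_0c_1c_2b_0'c_4c_5$, where $b_0'$ is the second copy of $b_0$, and
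$p_0$ is a short bypass at $b_0'$. Hence $c_1$ has a short bypass in the new disc.
It must be the apex of $c_1c_2$, which is $b_2$.

Thus $b_0c_1b_2$ is a face of $D$. By symmetry, so are $b_2c_3b_4$ and
$b_4c_5b_0$. The contractible triangle $b_0b_2b_4$ is a face as well. So $T$ has
six vertices, and $T=K_6$.

Name the vertices so that $M=\{az,ss',yy'\}$ is a perfect matching, and order
them as $a,z,s,y',s',y$. In $T-zy-M$, their numbers of earlier neighbours are
$0,0,2,3,3,3$. These are the exponents of a non-vanishing monomial, since the
corresponding orientation is acyclic. By Lemma~\ref{save}, $\AT(T-M)\le4$. This
contradiction finishes the proof.
\end{proof}

\section{Some remarks}

Theorem~\ref{main} has the following consequences for colouring.

\begin{corollary}
Every projective-planar graph is $1$-defective $4$-paintable, and so
$1$-defective $4$-choosable. Every graph of Euler genus $g$ has these properties
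after the deletion of at most $3g$ edges, and hence also after the deletion of at
most $3g$ vertices.
\end{corollary}

Neither the defect nor the number of colours can be lowered. There are planar
graphs that are not $4$-choosable \cite{Voigt}, and planar graphs that are not
$1$-defective $3$-colourable \cite{CCW}. The next proposition limits possible
improvements of Theorem~\ref{main} itself.

\begin{proposition}\label{sharp}
The bound $3g$ in Theorem~\ref{main}(a) cannot be lowered by more than
$O(\sqrt g)$. The conclusion of Theorem~\ref{main}(b) fails on every surface of
Euler genus at least $4$.
\end{proposition}

\begin{proof}
A graph with $n$ vertices and Alon-Tarsi number at most $4$ has at most $3n$
edges. So $\AT(G-M-F)\le4$ implies $|F|\ge|E(G)|-7n/2$.

For $n\ge8$, the Euler genus of $K_n$ is $\lceil(n-3)(n-4)/6\rceil$
\cite{Ringel74}. Given a large $g$, take the largest $n$ for which this is at most
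$g$. Then $n=O(\sqrt g)$, and $K_n$ needs $|F|\ge n(n-8)/2=3g-O(\sqrt g)$.

The double torus has a triangulation with $10$ vertices \cite{JR}. It has $36>35$
edges. The sphere with four crosscaps has a triangulation with $9$ vertices
\cite{Ringel55}. It has $33>63/2$ edges. One of these two graphs embeds in any
given surface of Euler genus at least $4$.
\end{proof}

The set $F$ in Theorem~\ref{main}(a) also yields an extension of Zhu's theorem
\cite{Zhu}. For $5$-list-colouring, this replaces the $1000g$ vertices of
\cite{KT} by $3g$ edges.

\begin{theorem}
The set $F$ in Theorem~\ref{main}(a) can be chosen so that also $\AT(G-F)\le5$.
\end{theorem}

\begin{proof}
The construction of $H$ in Theorem~\ref{patch} does not depend on the weights.
Repeat its proof with all vertices reserved, the interior ones having weight $4$
and the boundary ones weight $2$. The assumption in Lemma~\ref{step} that $v$ is
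not reserved is needed only when $K$ contains a free vertex. So that lemma still
applies, and it lowers the weights in $K$ from $4$ to $2$. The other steps lower
them only to $3$. The resulting witness has an empty matching, and so
$\AT(H^+)\le5$.
\end{proof}

The constant $3$ is again best possible, by the same count for complete graphs.

We end with two questions that our arguments leave open. The first is what
remains of Question~\ref{q1}.

\begin{question}
Does every graph $G$ on the torus, the Klein bottle or the sphere with three
crosscaps have a matching $M$ with $\AT(G-M)\le4$?
\end{question}

A positive answer for the torus would settle the question of Cowen, Goddard and
Jesurum. Theorem~\ref{main} gives this only up to six further edges. The examples
in Proposition~\ref{sharp} have short non-contractible cycles, which suggests the
second question. A positive answer would improve the theorem of Han and Zhu
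\cite{HZ}.

\begin{question}
Can one take $F=\emptyset$ in Theorem~\ref{main}(a) when all non-contractible
cycles of $G$ are sufficiently long in terms of $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKO} T.~Abe, S.-J.~Kim and K.~Ozeki. The Alon-Tarsi number of
$K_5$-minor-free graphs. arXiv:1911.04067.

\bibitem{AT} N.~Alon and M.~Tarsi. Colorings and orientations of graphs.
{\em Combinatorica}, 12:125--134, 1992.

\bibitem{BMS} T.~B\"ohme, B.~Mohar and M.~Stiebitz. Dirac's map-color theorem for
choosability. {\em J. Graph Theory}, 32:327--339, 1999.

\bibitem{CFL} L.~Castelli Aleardi, \'E.~Fusy and T.~Lewiner. Schnyder woods for
higher genus triangulated surfaces, with applications to encoding.
{\em Discrete Comput. Geom.}, 42:489--516, 2009.

\bibitem{CCW} L.~J.~Cowen, R.~H.~Cowen and D.~R.~Woodall. Defective colorings of
graphs in surfaces: partitions into subgraphs of bounded valency.
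{\em J. Graph Theory}, 10:187--195, 1986.

\bibitem{CGJ} L.~Cowen, W.~Goddard and C.~E.~Jesurum. Defective coloring
revisited. {\em J. Graph Theory}, 24:205--219, 1997.

\bibitem{CK} W.~Cushing and H.~A.~Kierstead. Planar graphs are 1-relaxed,
4-choosable. {\em European J. Combin.}, 31:1385--1397, 2010.

\bibitem{DO} V.~Dujmovi\'c and D.~Outioua. A note on choosability with defect 1
of graphs on surfaces. arXiv:1806.06149.

\bibitem{GZ} J.~Grytczuk and X.~Zhu. The Alon-Tarsi number of a planar graph
minus a matching. {\em J. Combin. Theory Ser. B}, 145:511--520, 2020.
arXiv:1811.12012.

\bibitem{GuZ} Y.~Gu and X.~Zhu. The Alon-Tarsi number of planar graphs -- a
simple proof. arXiv:2203.16308.

\bibitem{HZ} M.~Han and X.~Zhu. Locally planar graphs are 2-defective
4-paintable. {\em European J. Combin.}, 54:35--50, 2016.

\bibitem{JR} M.~Jungerman and G.~Ringel. Minimal triangulations on orientable
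surfaces. {\em Acta Math.}, 145:121--154, 1980.

\bibitem{KT} K.~Kawarabayashi and C.~Thomassen. From the plane to higher
surfaces. {\em J. Combin. Theory Ser. B}, 102:852--868, 2012.

\bibitem{KP} J.~Kozik and B.~Podkanowicz. Schnyder woods and Alon-Tarsi number of
planar graphs. arXiv:2303.02683.

\bibitem{Ringel55} G.~Ringel. Wie man die geschlossenen nichtorientierbaren
Fl\"achen in m\"oglichst wenig Dreiecke zerlegen kann. {\em Math. Ann.},
130:317--326, 1955.

\bibitem{Ringel74} G.~Ringel. {\em Map Color Theorem}. Springer, 1974.

\bibitem{Schauz} U.~Schauz. Flexible color lists in Alon and Tarsi's theorem, and
time scheduling with unreliable participants. {\em Electron. J. Combin.},
17:R13, 2010.

\bibitem{Thomassen} C.~Thomassen. Every planar graph is 5-choosable.
{\em J. Combin. Theory Ser. B}, 62:180--181, 1994.

\bibitem{Voigt} M.~Voigt. List colourings of planar graphs.
{\em Discrete Math.}, 120:215--219, 1993.

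\bibitem{XZ} L.~Xu and B.~Zhou. The Alon-Tarsi number of $K_{3,3}$-minor-free
graphs. arXiv:2310.07445.

\bibitem{ZZZ} H.~Zhou, J.~Zhu and X.~Zhu. Arc-weighted acyclic orientation of
graphs. arXiv:2308.15853.

\bibitem{Zhu} X.~Zhu. The Alon-Tarsi number of planar graphs.
{\em J. Combin. Theory Ser. B}, 134:354--358, 2019.

\end{thebibliography}

\end{document}
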